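\documentclass[fontsize=11pt,a4paper,DIV=12]{scrartcl}

\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newcommand{\arr}{\mathcal{A}}
\newcommand{\defn}[1]{\textsl{#1}}

\newtheorem{conj}{Conjecture}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{claim}{Claim}

\begin{document}

\title{Colored Pseudoline Arrangements without Bichromatic Triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We disprove the conjecture of Bj\"orner, Las Vergnas, Sturmfels, White, and Ziegler that a simple arrangement of red and blue pseudolines always has a triangular face with sides of both colors. Our counterexample in the Euclidean plane has $6$ blue and $18$ red pseudolines. In the projective plane, the original setting of the problem, we give one with $9$ blue and $27$ red pseudolines. In both cases the number of blue pseudolines is the smallest possible. For the Euclidean plane this follows from a known result. For the projective plane we prove it, by showing that a color class of size at most $8$ forces a bichromatic triangle.

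The conjecture can be restated as the connectivity of the triangle-pseudoline incidence graph. We show that for $n$ pseudolines the maximum number of components of this graph is $\Theta(n)$.
\end{abstract}

\section{Introduction}

A \defn{Euclidean arrangement} consists of finitely many \defn{pseudolines}, which are simple plane curves going to infinity at both ends. Any two of them have exactly one common point, where they cross. In a \defn{projective arrangement} the pseudolines are instead non-contractible simple closed curves in the real projective plane. Unless stated otherwise, arrangements have at least three pseudolines and are \defn{simple}: no point lies on three of them.

The pseudolines decompose the plane into \defn{vertices}, \defn{edges} and \defn{faces}. A \defn{triangle} is a face with three sides and a \defn{quadrangle} is a face with four sides. In the Euclidean plane both are required to be bounded. An arrangement is \defn{bicolored} if each pseudoline is red or blue and both colors occur. A face is \defn{bichromatic} if it has sides of both colors. The following problem goes back to the 1993 book of Bj\"orner, Las Vergnas, Sturmfels, White, and Ziegler. We follow its presentation in \cite{AKL}.

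\begin{conj}[{\cite[p.~280]{OM}}]\label{conj:triangle}
No bicolored arrangement is free of bichromatic triangles.
\end{conj}

The \defn{triangle-pseudoline incidence graph} is the bipartite graph that joins each triangle to the three pseudolines containing its sides. A coloring has no bichromatic triangle exactly if it is constant on the pseudolines of each component. Hence Conjecture~\ref{conj:triangle} is equivalent to the next one.

\begin{conj}[{\cite[p.~278]{OM}}]\label{conj:graph}
Every arrangement has a connected triangle-pseudoline incidence graph.
\end{conj}

The original question is about projective arrangements. This version is the weaker one, since closing up a Euclidean arrangement at infinity keeps all its triangles.

For straight lines the conjectures are true: if one color class is translated, the first face to collapse is a bichromatic triangle. Felsner, Pilz, and Schnider \cite{FPS} extended this argument to arrangements of approaching pseudolines. The closest work to ours is by Alves Radtke, Keszegh, and Lauff \cite{AKL}. They give a proof for colorings in which the two classes form consecutive blocks at infinity, a case first settled by Felsner, and they obtain the following two results. They note that the second is implicit in \cite{flip}.

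\begin{theorem}[\cite{AKL}]\label{thm:old}
Let $\arr$ be a bicolored Euclidean arrangement.
\begin{itemize}
\item[(a)] Some triangle or quadrangle of $\arr$ is bichromatic.
\item[(b)] If one color is used at most $5$ times, then some triangle of $\arr$ is bichromatic.
\end{itemize}
\end{theorem}

Two other conjectures about simplicial cells of oriented matroids were recently refuted by Gu and Knauer \cite{GK}. Their examples have rank at least $7$, whereas pseudoline arrangements correspond to rank $3$.

We show that Conjectures~\ref{conj:triangle} and~\ref{conj:graph} are false in both planes, and we determine exactly how small a color class of a counterexample can be. The proofs need no computer.

\subsection{Preliminaries}

We describe arrangements by \defn{wiring diagrams} \cite{Goodman}. The pseudolines, called \defn{wires}, run from left to right, and at each vertex a set of consecutive wires reverses its vertical order. If every pair of wires crosses exactly once, we get a Euclidean arrangement. Joining the two ends of each wire through infinity gives a projective arrangement, the \defn{projective closure}. The \defn{local sequence} of a wire lists the other wires in the order in which it meets them. In the projective closure it is read cyclically. If $x,y,z$ bound a triangle, then $y$ and $z$ are neighbors in the local sequence of $x$.

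The remaining facts of this subsection are needed only for our positive result. The first is due to Levi.

\begin{lemma}[\cite{Levi}, see also {\cite[Section~6.5]{OM}}]\label{lem:levi}
In a simple projective arrangement of at least four pseudolines, every pseudoline supports at least three triangles.
\end{lemma}

A \defn{triangular region} is a closed triangle of a subarrangement of three pseudolines. Any other pseudoline that meets it crosses exactly two of its sides. The next lemma is a form of the sweeping lemmas of \cite{FW} and \cite{flip}. We include the standard argument.

\begin{lemma}\label{lem:sweep}
Let $D$ be a triangular region with a side that no pseudoline crosses, and let $x$ be the pseudoline of another side. Then $D$ contains a triangle with a side on $x$.
\end{lemma}

\begin{proof}
Among the triangular regions in $D$ with one side on $x$ and another side uncrossed, let $D'$ be minimal under inclusion. Let $d$ be the pseudoline of its third side. Every pseudoline entering $D'$ crosses the sides on $x$ and $d$. Suppose that $f$ is such a pseudoline. Follow $f$ from $x$ into $D'$ up to its first crossing, say with $f'$. Either $f'=d$, or $f'$ enters $D'$ and so crosses the side on $x$. In both cases $x,f,f'$ bound a smaller triangular region whose side on $f$ is uncrossed, a contradiction. So $D'$ is a face.
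\end{proof}

Non-simple arrangements appear as auxiliary objects. A vertex on exactly two or three pseudolines is a \defn{double} or \defn{triple point}. Consider a projective arrangement in which not all pseudolines pass through one point. Let $t_k$ be the number of vertices on exactly $k$ pseudolines, and let $|F|\ge 3$ be the number of sides of a face $F$. Euler's formula gives Melchior's identity \cite{Melchior}
\begin{equation}\label{eq:melchior}
t_2=3+\sum_{k\ge4}(k-3)t_k+\sum_F(|F|-3).
\end{equation}

\begin{lemma}\label{lem:edge}
In such an arrangement, suppose that an edge joins two double points and lies in two triangles. Then the pseudoline $x$ crossing it at an endpoint contains only two vertices.
\end{lemma}

\begin{proof}
Let $y$ cross the edge at its other endpoint. Both triangles have $x\cap y$ as their third vertex. So both edges of $x$ at the first endpoint lead to $x\cap y$.
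\end{proof}

In particular, in a simple projective arrangement of at least four pseudolines no two triangles share an edge.

\subsection{Our results about bichromatic triangles}

Our main result refutes both conjectures.

\begin{theorem}\label{thm:main}
There is an arrangement of $m$ blue and $r$ red pseudolines without a bichromatic triangle
\begin{itemize}
\item in the Euclidean plane, for all $m\ge 6$ and $r\ge 18$,
\item in the projective plane, for all $m\ge 9$ and $r\ge 27$.
\end{itemize}
\end{theorem}

Thus the quadrangles cannot be dropped from Theorem~\ref{thm:old}(a), and the number $5$ in Theorem~\ref{thm:old}(b) cannot be increased. In the projective plane we raise this number to $8$, which is optimal by Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:eight}
A bicolored projective arrangement in which one color is used at most $8$ times has a bichromatic triangle.
\end{theorem}

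In particular, the projective conjectures hold for up to $17$ pseudolines.

\subsection{Components of the triangle-pseudoline incidence graph}

Let $c_E(n)$ and $c_P(n)$ be the maximum number of components of the triangle-pseudoline incidence graph over Euclidean and projective arrangements of $n$ pseudolines, respectively. Conjecture~\ref{conj:graph} predicts the value $1$. In fact both functions grow linearly.

\begin{theorem}\label{thm:components}
\begin{itemize}
\item[]
\item $\lfloor n/24\rfloor+1\le c_E(n)\le n/6$ for $n\ge 24$,
\item $\lfloor n/36\rfloor+1\le c_P(n)\le n/9$ for $n\ge 36$.
\end{itemize}
\end{theorem}

So an arrangement can carry $\Omega(n)$ different colors while all its triangles are monochromatic.

\section{Proofs}

The counterexamples start from a small non-simple arrangement. We replace each of its wires by a \defn{cable} of four \defn{strands}, one blue and three red, with a red strand on the outside on both sides. The faces between the cables are then red. The difficulty is that the strands of a cable must also cross each other, and doing this directly creates bichromatic triangles. We place these crossings at the triple points, using the following building block.

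\begin{definition}\label{def:junction}
The \defn{positive junction} is the diagram below on three cables $\{p_i,e_i,b_i,g_i\}$, $i=1,2,3$. The strands $b_1,b_2,b_3$ are blue and the other nine are red. Each row lists the strands from top to bottom, and the rows follow each other from left to right. The notation $[U\mid V]$ means that in the step to the next row the blocks $U$ and $V$ cross in a grid, each keeping its internal order.
\[
\begin{array}{l}
p_1\ e_1\ [\,b_1\ g_1\ g_2\ b_2\ e_2\ p_2\mid p_3\ e_3\,]\ b_3\ g_3\\[2pt]
{}[\,p_1\ e_1\mid p_3\,]\ e_3\ [\,b_1\ g_1\mid g_2\ b_2\,]\ e_2\ p_2\ b_3\ g_3\\[2pt]
p_3\ [\,p_1\ e_1\ e_3\ g_2\ b_2\ b_1\ g_1\ e_2\ p_2\mid b_3\ g_3\,]\\[2pt]
p_3\ b_3\ g_3\ p_1\ [\,e_1\mid e_3\ g_2\ b_2\ b_1\ g_1\,]\ e_2\ p_2\\[2pt]
p_3\ b_3\ g_3\ p_1\ e_3\ g_2\ b_2\ [\,b_1\ g_1\ e_1\mid e_2\ p_2\,]\\[2pt]
p_3\ b_3\ g_3\ p_1\ e_3\ [\,g_2\ b_2\mid e_2\,]\ p_2\ b_1\ g_1\ e_1\\[2pt]
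p_3\ b_3\ g_3\ [\,p_1\mid e_3\ e_2\ g_2\ b_2\ p_2\,]\ b_1\ g_1\ e_1\\[2pt]
p_3\ b_3\ g_3\ e_3\ e_2\ g_2\ b_2\ p_2\ p_1\ b_1\ g_1\ e_1
\end{array}
\]
The \defn{negative junction} is its mirror image in a horizontal line.
\end{definition}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=1.65cm,y=-0.46cm]
\foreach \nm/\col/\ya/\yb/\yc/\yd/\ye/\yf/\yg/\yh in {%
p_1/red/1/1/2/4/4/4/4/9,
e_1/red/2/2/3/5/10/12/12/12,
g_1/red/4/6/8/10/9/11/11/11,
g_2/red/5/7/5/7/6/6/7/6,
e_2/red/7/9/9/11/11/8/6/5,
p_2/red/8/10/10/12/12/9/9/8,
p_3/red/9/3/1/1/1/1/1/1,
e_3/red/10/4/4/6/5/5/5/4,
g_3/red/12/12/12/3/3/3/3/3,
b_1/blue/3/5/7/9/8/10/10/10,
b_2/blue/6/8/6/8/7/7/8/7,
b_3/blue/11/11/11/2/2/2/2/2}
{\draw[thick,color=\col] (-0.15,\ya) node[left]{$\nm$} -- (0,\ya) -- (1,\yb) -- (2,\yc) -- (3,\yd) -- (4,\ye) -- (5,\yf) -- (6,\yg) -- (7,\yh) -- (7.15,\yh) node[right]{$\nm$};}
\end{tikzpicture}
\caption{The positive junction.}
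\label{fig:junction}
\end{figure}

See Figure~\ref{fig:junction}. In either junction the local sequences are as follows.
\begin{equation}\label{eq:local}
\begin{array}{r|l}
p_1 & p_3\ b_3\ g_3\ e_3\ e_2\ g_2\ b_2\ p_2\\
e_1 & p_3\ b_3\ g_3\ e_3\ g_2\ b_2\ b_1\ g_1\ e_2\ p_2\\
b_1,\ g_1 & p_3\ e_3\ g_2\ b_2\ b_3\ g_3\ e_1\ e_2\ p_2\\ \hline
p_2 & p_3\ e_3\ b_3\ g_3\ e_1\ g_1\ b_1\ p_1\\
e_2 & p_3\ e_3\ b_3\ g_3\ e_1\ g_1\ b_1\ b_2\ g_2\ p_1\\
b_2,\ g_2 & p_3\ e_3\ g_1\ b_1\ b_3\ g_3\ e_1\ e_2\ p_1\\ \hline
p_3 & p_2\ e_2\ b_2\ g_2\ g_1\ b_1\ e_1\ p_1\\
e_3 & p_2\ e_2\ b_2\ g_2\ g_1\ b_1\ b_3\ g_3\ e_1\ p_1\\
b_3,\ g_3 & p_2\ e_2\ g_1\ b_1\ b_2\ g_2\ e_3\ e_1\ p_1
\end{array}
\end{equation}
At a given place, a cable has \defn{type $+$} if its blue strand is third from the top, and \defn{type $-$} if it is second from the top. The two outer cables enter a positive junction with type $+$, and the middle cable enters with type $-$. In a negative junction the types are the opposite ones.

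\begin{lemma}\label{lem:junction}
Both junctions have the following properties.
\begin{itemize}
\item[(a)] Any two strands of different cables cross exactly once. Within cable $i$, the strand $e_i$ crosses $b_i$ and $g_i$ once each, and there is no other crossing. The order $(p_i,e_i,b_i,g_i)$ becomes $(p_i,b_i,g_i,e_i)$, both read from the top if the cable enters with type $+$ and from the bottom otherwise. In particular, every cable changes its type.
\item[(b)] The first and the last crossing of every strand are with red strands.
\item[(c)] Suppose that $x$ and $y$ both cross $b_i$ in the junction, that $y$ is next to $b_i$ in the local sequence of $x$, and that $x$ is next to $b_i$ in the local sequence of $y$. Then $\{b_i,x,y\}=\{b_1,b_2,b_3\}$.
\end{itemize}
\end{lemma}

\begin{proof}
Parts (a) and (b) are read from \eqref{eq:local} and from the first and last rows in Definition~\ref{def:junction}. For (c), note that wherever $b_i$ occurs in a sequence of \eqref{eq:local}, one of its two neighbors is $g_i$. Let $\nu_i(x)$ be the other neighbor of $b_i$ in the sequence of $x$. The values for all strands $x$ crossing $b_i$ are
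\[
\begin{array}{r|ccccccccc}
x & p_3&e_3&g_2&b_2&b_3&g_3&e_1&e_2&p_2\\
\nu_1(x) & e_1&b_3&b_3&b_3&b_2&b_2&b_2&b_2&p_1\\ \hline
x & p_3&e_3&g_1&b_1&b_3&g_3&e_1&e_2&p_1\\
\nu_2(x) & e_2&e_2&b_3&b_3&b_1&b_1&b_1&b_1&p_2\\ \hline
x & p_2&e_2&g_1&b_1&b_2&g_2&e_3&e_1&p_1\\
\nu_3(x) & e_3&e_3&b_2&b_2&b_1&b_1&b_1&p_3&p_3
\end{array}
\]
As $g_i$ does not cross $b_i$ in the junction, neither $x$ nor $y$ is $g_i$. Hence $\nu_i(x)=y$ and $\nu_i(y)=x$. By the table, the only pair interchanged by $\nu_i$ consists of the other two blue strands.
\end{proof}

Next we describe the diagrams into which junctions can be inserted consistently.

\begin{definition}
A \defn{scheme} is a wiring diagram in which any two wires cross exactly once, all vertices are double or triple points, and each triple point carries a sign. The \defn{sign of a wire} at a triple point is the sign of the point for the two outer wires, and the opposite sign for the middle wire. A scheme is \defn{alternating} if every wire passes through two or three triple points and its signs alternate from left to right.
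\end{definition}

\begin{lemma}\label{lem:substitution}
Let $S$ be an alternating scheme with $m$ wires. There is a simple Euclidean arrangement $\arr(S)$ with $3m$ red pseudolines and one blue pseudoline for each wire of $S$, with the following property. Every triangle with a blue side is bounded by three blue pseudolines, and their wires meet in a triple point of $S$. If every wire of $S$ has three triple points, then the projective closure of $\arr(S)$ has the same property.
\end{lemma}

\begin{proof}
Replace each wire by a cable whose initial type is the sign of the wire at its first triple point. Replace each double point by a $4\times4$ grid, and each triple point by the junction of its sign. We call these grids and junctions \defn{boxes}. Between boxes the strands do not cross. A grid keeps the type of a cable and a junction changes it. Since the signs alternate, each cable reaches each of its junctions with the required type, so every strand has a well-defined color.

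Two strands of different cables cross exactly once, in the box where their cables meet. Now consider a single cable with initial type $+$. The case of type $-$ is the mirror image. Name its strands $(u,v,b,w)$ from the top, where $b$ is blue. By Lemma~\ref{lem:junction}(a), successive junctions act as
\[
(u,v,b,w)\xrightarrow{\ vb,\ vw\ }(u,b,w,v)\xrightarrow{\ wb,\ wu\ }(w,u,b,v)\xrightarrow{\ ub,\ uv\ }(w,b,v,u),
\]
where each arrow shows the pairs that cross. If the cable has three junctions, each of its six pairs crosses exactly once. If it has two, then exactly the crossings $ub$ and $uv$ are missing. In this case we add a \defn{tail} to the left of all boxes:
\[
(v,b,u,w)\xrightarrow{\ ub\ }(v,u,b,w)\xrightarrow{\ uv\ }(u,v,b,w).
\]
Now any two strands cross exactly once, and we have a simple arrangement $\arr(S)$.

Let $T$ be a triangle with sides on $b,x,y$, where $b$ is blue. Suppose first that a vertex of $T$ on $b$, say $b\cap x$, lies in a tail. Then $x=u$ in the notation above. The local sequence of $u$ starts with $b,v$, and $T$ is bounded, so $y=v$. But the local sequence of $b$ starts with $u$, followed by the first strand that $b$ meets in a box. That strand belongs to another cable, both in a grid and, by \eqref{eq:local}, in a junction. So $u$ and $v$ are not neighbors on $b$, a contradiction.

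Hence each of $b\cap x$ and $b\cap y$ lies in a box. In every box, the first and the last crossing of each strand are with red strands. For a junction this is Lemma~\ref{lem:junction}(b), and for a grid it holds because the outer strands of both cables are red. As $b$ is blue, both vertices next to $b\cap x$ on $x$ therefore lie in the same box as $b\cap x$. One of them is $x\cap y$. In the same way, $x\cap y$ lies in the box of $b\cap y$. So $b,x,y$ cross pairwise within one box. This cannot happen in a grid. The box is thus a junction, and by Lemma~\ref{lem:junction}(c) the strands $b,x,y$ are its three blue strands.

If every wire has three triple points, there are no tails, and the previous paragraph applies without change to the triangles of the projective closure.
\end{proof}

The following observation lets us adjust the sizes of the color classes.

\begin{lemma}\label{lem:double}
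Let a Euclidean or projective arrangement be colored, with any number of colors, so that all triangles are monochromatic. If there is a triangle of color $c$, then any number of pseudolines of color $c$ can be added so that all triangles are still monochromatic.
\end{lemma}

\begin{proof}
Let $x,y,z$ bound a triangle of color $c$, and let $s$ be its side on $x$. Replace $x$ by two close copies $x',x''$ of color $c$ that cross once, at an interior point of $s$. Between the copies we get the triangles $x'x''y$ and $x'x''z$, and otherwise only quadrangles and unbounded faces. The two old faces at $s$ gain a side. All other old faces keep the number and the colors of their sides. So all triangles are monochromatic, and the step can be repeated.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We use the two schemes below. Each row again lists the wires from top to bottom. A bracket is a vertex, whose wires are reversed in the next row, and the superscripts are the signs of the triple points.
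\[
\begin{array}[t]{l}
\multicolumn{1}{c}{S_6}\\ \hline
{}[1\ 2\ 3]^+\ 4\ 5\ 6\\
3\ 2\ [1\ 4\ 5]^-\ 6\\
3\ [2\ 5]\ 4\ [1\ 6]\\
3\ 5\ [2\ 4\ 6]^+\ 1\\
{}[3\ 5\ 6]^-\ 4\ 2\ 1\\
6\ 5\ [3\ 4]\ 2\ 1\\
6\ 5\ 4\ 3\ 2\ 1
\end{array}
\hspace{2.5cm}
\begin{array}[t]{l}
\multicolumn{1}{c}{S_9}\\ \hline
1\ 2\ [3\ 4]\ 5\ [6\ 7]\ 8\ 9\\
1\ 2\ 4\ [3\ 5\ 7]^+\ 6\ 8\ 9\\
1\ [2\ 4\ 7]^-\ 5\ [3\ 6\ 8]^-\ 9\\
{}[1\ 7]\ 4\ [2\ 5]\ 8\ 6\ [3\ 9]\\
7\ 1\ 4\ 5\ [2\ 8]\ 6\ 9\ 3\\
7\ 1\ 4\ [5\ 8]\ 2\ 6\ 9\ 3\\
7\ [1\ 4\ 8]^+\ 5\ [2\ 6\ 9]^+\ 3\\
7\ 8\ 4\ [1\ 5\ 9]^-\ 6\ 2\ 3\\
7\ 8\ [4\ 9]\ 5\ [1\ 6]\ 2\ 3\\
{}[7\ 8\ 9]^+\ [4\ 5\ 6]^+\ [1\ 2\ 3]^+\\
9\ 8\ 7\ 6\ 5\ 4\ 3\ 2\ 1
\end{array}
\]
Every bracket is increasing and the last row is decreasing, so any two wires cross exactly once. In $S_6$ the wires $1,3,4,6$ have signs $(+,-)$, and the wires $2,5$ have signs $(-,+)$. In $S_9$ the wires $1,3,4,6,7,9$ have signs $(+,-,+)$, and the wires $2,5,8$ have signs $(-,+,-)$. Both schemes are therefore alternating.

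By Lemma~\ref{lem:substitution}, the Euclidean arrangement $\arr(S_6)$ has $6$ blue and $18$ red pseudolines and no bichromatic triangle. Likewise, the projective closure of $\arr(S_9)$ has $9$ blue and $27$ red pseudolines and no bichromatic triangle. Each junction contains the blue triangle $b_1b_2b_3$ and the red triangle $g_1g_2e_3$, so Lemma~\ref{lem:double} gives all larger values of $m$ and $r$.
\end{proof}

The configurations behind the two schemes are classical: $S_6$ is the complete quadrangle and $S_9$ is the Pappus configuration. Opening the triple points of the latter into triangles is also how Ringel \cite{Ringel} obtained his non-stretchable simple arrangement.

\begin{proof}[Proof of Theorem~\ref{thm:eight}]
Suppose that a bicolored projective arrangement $\arr$ has $m\le 8$ blue pseudolines and no bichromatic triangle. Then $\arr$ has more than three pseudolines, and by Lemma~\ref{lem:levi} each color is used at least three times. The red pseudolines cut every blue pseudoline $b$ into \defn{arcs}, which lie in distinct faces of the red subarrangement. The \defn{load} of an arc is the number of blue pseudolines crossing it. Call an arc of $b$ a \defn{base} if it is a side of a triangle $\Delta$ of the subarrangement formed by $b$ and all red pseudolines. By Lemmas~\ref{lem:levi} and~\ref{lem:edge}, applied to this subarrangement, $b$ has at least three bases.

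\begin{claim}\label{cl:base}
Every base has load at least $2$. The first and the last blue pseudoline crossing it meet inside $\Delta$.
\end{claim}

\begin{proof}
Let $x$ and $y$ be the red pseudolines bounding $\Delta$. No third red pseudoline meets $\Delta$. So a triangle of $\arr$ in $\Delta$ with a side on $x$ or $y$ would be bichromatic, and there is none. By Lemma~\ref{lem:sweep} the base is therefore crossed. Let $c$ and $c'$ be the pseudolines crossing it closest to $x$ and to $y$, respectively. If $c$ left $\Delta$ through $x$, then $b,c,x$ would bound a triangular region in $\Delta$ with an uncrossed side on $b$, and Lemma~\ref{lem:sweep} would give a triangle with a side on $x$. So $c$ leaves through $y$, and by symmetry $c'$ leaves through $x$. Hence $c\ne c'$. Their endpoints alternate on the boundary of $\Delta$, so they cross inside.
\end{proof}

The loads on a blue pseudoline sum to $m-1\le 7$. It follows that $m\in\{7,8\}$, that each blue pseudoline has exactly three bases, with loads $2,2,2$ or $2,2,3$, and that all other arcs have load at most $1$.

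A \defn{quadruple} is a set of four pairwise crossing arcs. Its arcs are bases of load $3$. So they have no further crossings, and each blue pseudoline takes part in at most one quadruple. The four arcs lie in one red face, where they form the unique arrangement of four Euclidean pseudolines. They enclose two triangles and one quadrangle, and the two triangles have two supporting pseudolines in common. The union of these three faces is a closed disk that meets each of the four arcs in a subarc and meets no other pseudoline. A blue triangle with a vertex in this disk has all its vertices on the four arcs, so it is one of the two triangles of the quadruple.

\begin{claim}\label{cl:share}
Two blue triangles with a common vertex are the two triangles of a quadruple.
\end{claim}

\begin{proof}
Let the common vertex be $b\cap c$, and let $d$ and $d'$ be the third pseudolines of the triangles. Both triangles lie in the same red face $F$. They share no edge, so $d,c,d'$ cross $b$ consecutively on one arc. This arc is a base of load exactly $3$. By Claim~\ref{cl:base}, $d$ and $d'$ also cross in $F$. Thus the arcs of $b,c,d,d'$ in $F$ cross pairwise.
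\end{proof}

By Claim~\ref{cl:share}, the disks of the quadruples and the remaining blue triangles are pairwise disjoint. Delete the red pseudolines and contract each of these sets to a point. We get a projective arrangement $\mathcal B$ of $m$ pseudolines whose vertices have multiplicity $2$, $3$ or $4$. Let $t_2,t_3,t_4$ count these vertices, and put $\varepsilon=\sum_F(|F|-3)$, summed over the faces of $\mathcal B$.

The arrangement $\arr$ has exactly $t_3+2t_4$ blue triangles, and by Lemma~\ref{lem:levi} it has at least $m$. Counting pairs of pseudolines and using \eqref{eq:melchior}, we get
\[
3+t_4+\varepsilon=t_2=\binom m2-3(t_3+2t_4)\le\binom m2-3m.
\]
For $m=7$ the right side is $0$, so $m=8$. Then $3\le t_2\le 4$ and $t_2\equiv 28\pmod 3$, so $t_2=4$. Consequently $t_4+\varepsilon=1$, and every blue pseudoline supports exactly three triangles of $\arr$.

\smallskip
\emph{Case 1: $t_4=1$ and $\varepsilon=0$.} All faces of $\mathcal B$ are triangles. Let $b$ support both triangles of the quadruple. It supports only one more triangle of $\arr$, so one of its three bases contains no side of a triangle. This base is not in the quadruple and has load $2$. Its two crossings are not affected by the contractions, so they are adjacent double points of $\mathcal B$. By Lemma~\ref{lem:edge}, some pseudoline of $\mathcal B$ contains only two vertices, one of them a double point. It then meets at most $1+3<7$ other pseudolines, a contradiction.

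\smallskip
\emph{Case 2: $t_4=0$ and $\varepsilon=1$.} Every pseudoline of $\mathcal B$ has three triple points and one double point. This is an $(8_3)$ configuration, which is known not to be realizable by pseudolines (see \cite{Grunbaum}). We give a short argument for completeness.

One face of $\mathcal B$ is a quadrangle $Q$ and all others are triangles. No two double points are adjacent, so $Q$ contains at most two of the four. Hence some double point $v=\ell\cap\ell'$ is surrounded by four triangles. Its neighbors $a_1,a_2,a_3,a_4$, in cyclic order, are distinct triple points. Let $k_i$ be the pseudoline of the edge $a_ia_{i+1}$, with indices modulo $4$. The $k_i$ are distinct, because each of them meets $\ell$ and $\ell'$ only once.

Let $F_i$ be the face at the edge $a_ia_{i+1}$ other than the triangle $va_ia_{i+1}$. Since $a_i$ and $a_{i+1}$ are triple points, the two adjacent sides of $F_i$ lie on $k_{i-1}$ and $k_{i+1}$. If $F_1$ and $F_3$ were both triangles, both would have $k_2\cap k_4$ as their third vertex. Then $k_2$ would contain only the vertices $a_2$, $a_3$ and $k_2\cap k_4$, although it has four. So $Q$ is one of $F_1,F_3$, and in the same way it is one of $F_2,F_4$. But $\ell$ and $\ell'$ cut the projective plane into two regions, one containing $F_1,F_3$ and the other containing $F_2,F_4$. This is a contradiction.
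\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:components}]
For the upper bounds, suppose that the incidence graph is disconnected. Color the pseudolines of one component blue and all others red. No triangle is bichromatic. So the component has at least $6$ pseudolines in the Euclidean case, by Theorem~\ref{thm:old}(b), and at least $9$ in the projective case, by Theorem~\ref{thm:eight}. This holds for every component.

For the Euclidean lower bound let $k=\lfloor n/24\rfloor$. Stack $k$ copies of $S_6$ above each other. To their right, let any two wires from different copies cross once, in a double point. The result is an alternating scheme $S$, and $\arr(S)$ has $24k$ pseudolines. Recolor the blue pseudolines of the $j$-th copy with color $j$, and keep the red ones red. Every triple point of $S$ belongs to a single copy, so by Lemma~\ref{lem:substitution} all triangles are monochromatic. Using Lemma~\ref{lem:double}, add $n-24k$ red pseudolines. We now have $n$ pseudolines, $k+1$ colors and only monochromatic triangles, hence at least $k+1$ components. The projective bound follows in the same way from $\lfloor n/36\rfloor$ copies of $S_9$.
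\end{proof}

\section{Discussion}

The smallest color class of a counterexample is now known in both planes, but the smallest total number of pseudolines is not. It lies between $12$ and $24$ in the Euclidean plane and between $18$ and $36$ in the projective plane. In our construction every blue pseudoline has three red companions of its own. Sharing red pseudolines between cables might give smaller examples, and might also narrow the factor of $4$ between the bounds of Theorem~\ref{thm:components}.

Another parameter is the pattern of colors at infinity. A bichromatic triangle exists whenever the blue wires of a diagram are consecutive at its left end \cite{AKL}, while in $\arr(S_6)$ they form six separate blocks. We do not know whether a counterexample with two blue blocks exists.

\end{document}
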